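\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kx}{k[\mathbf{x}]}
\newcommand{\Aut}{\mathrm{Aut}_k\kx}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\TA}{\mathrm{TA}}

\begin{document}

\title{A short proof that Yasuda's automorphism of the polynomial ring in three variables is not co-tame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polynomial automorphism is {\it co-tame} if every tame automorphism lies in the group which it generates together with the affine automorphisms. In 2020, Yasuda found an automorphism in three variables which is neither tame nor co-tame. The proof of non-co-tameness was a long case analysis, completed by computer. We give a short and self-contained proof. Its main tool is the elementary bound for the degree of a Jacobian determinant.
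\end{abstract}

\section{Introduction}

Throughout, $k$ is a field of characteristic zero and $\kx=k[x_1,\ldots,x_n]$ is a polynomial ring. An element $\theta$ of the group $\Aut$ of $k$-algebra automorphisms is identified with the tuple $(\theta(x_1),\ldots,\theta(x_n))$, and $\theta\circ\sigma$ is the map $p\mapsto\theta(\sigma(p))$. We write $\deg$ for the total degree, with $\deg 0=-\infty$. The automorphisms whose components all have degree one form the {\it affine group} $\Aff_n(k)$. This group and the automorphisms with $\theta(x_i)\in k^*x_i+k[x_1,\ldots,x_{i-1}]$ for all $i$ generate the group $\TA_n(k)$ of {\it tame} automorphisms. Every automorphism is tame when $n=2$ (Jung \cite{Jung}), but not when $n=3$ (Shestakov-Umirbaev \cite{SU}).

\begin{dfn}[Edo \cite{Edo}]
An automorphism $\theta$ is {\it co-tame} if $\TA_n(k)$ is a subgroup of $\langle\theta,\Aff_n(k)\rangle$.
\end{dfn}

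For $n\geq3$, co-tame automorphisms are plentiful. They include $(x_1,\ldots,x_{n-1},x_n+x_1^2)$ by a theorem of Derksen (cf.\ \cite[Theorem 5.2.1]{Essen}), and Nagata's non-tame automorphism by Edo \cite{Edo}; see \cite{EL2} for further classes. In 2015, Edo-Lewis \cite{EL} discovered a non-affine tame automorphism in three variables which is not co-tame. In 2020, Yasuda \cite{Yasuda} showed that a non-tame automorphism can fail to be co-tame as well. That proof lifts automorphisms to a polynomial ring in six variables and follows leading terms through a composition. It divides the affine group into five classes, the last of which has eight subcases, and five of these subcases are checked by computer.

Our aim is to prove Yasuda's theorem by a short argument. As in \cite{EL} and \cite{Yasuda}, we bound the degrees of reduced words from below by induction on their length. We arrange this as a ping-pong argument (cf.\ \cite[II.B]{Harpe}) between a set $\Omega$ of automorphisms, defined by one inequality, and its complement. The point is that we never have to compute leading terms outside $\Omega$. It suffices to describe the degrees of the elements of $\Omega$, and the bound for the degree of a Jacobian determinant does this in a few lines. This bound is a standard tool in the Shestakov-Umirbaev theory (cf.\ \cite{SU}, \cite[Chapter 1]{Kuroda}).

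\section{Main result}

From now on, $n=3$. Following \cite{Yasuda}, consider the polynomials
\[
f:=x_1x_3-x_2^2,\qquad r:=x_2f+x_1^2,\qquad g:=x_3f^2+2x_1x_2f+x_1^3
\]
of degrees $2$, $3$, $5$, and the derivation $\Delta$ of $\kx$ given by
\[
\Delta(p):=\det\frac{\partial(f,g,p)}{\partial(x_1,x_2,x_3)}.
\]
This is a variant of a derivation of Freudenburg \cite{Freudenburg}. Its basic properties are known, and we recall their proofs. Since $x_1x_3=f+x_2^2$, we have
\begin{equation}\label{rel}
x_1g=r^2+f^3.
\end{equation}
In $\Delta(x_1)=f_{x_2}g_{x_3}-f_{x_3}g_{x_2}$, the terms which come from differentiating $f$ inside $g$ cancel, so
\begin{equation}\label{dx}
\Delta(x_1)=-2x_2\cdot f^2-x_1\cdot 2x_1f=-2rf.
\end{equation}
As $\Delta(f)=\Delta(g)=0$, applying $\Delta$ to (\ref{rel}) gives $\Delta(r)=-fg$. By (\ref{rel}) and the definitions of $r$ and $g$, the ring $k[f^{\pm1},g^{\pm1},r]$ contains $x_1$, $x_2$ and $x_3$. Hence every polynomial is killed by a power of $\Delta$, and the automorphisms $\phi_u:=\exp u\Delta=\sum_{i\geq0}u^i\Delta^i/i!$ are defined for $u\in k$. They are determined by
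\begin{equation}\label{phi}
\phi_u(f)=f,\qquad \phi_u(g)=g,\qquad \phi_u(r)=r-ufg.
\end{equation}
Put $\phi:=\phi_1$. As noted in \cite{Yasuda}, the work of Kuroda \cite{Kuroda} shows that $\phi$ is not tame; we shall not use this fact. The theorem to be proved is the following.

\begin{thm}[{\cite[Theorem 2.1]{Yasuda}}]\label{main}
The automorphism $\phi$ is not co-tame.
\end{thm}

Let $B$ be the group of the automorphisms $\beta_v:=(v^3x_1,v^2x_2,vx_3)$ with $v\in k^*$. Since $\beta_v$ multiplies $f$, $r$, $g$ by $v^4$, $v^6$, $v^9$, respectively, (\ref{phi}) gives
\begin{equation}\label{comm}
\phi_u\circ\phi_{u'}=\phi_{u+u'}\quad\text{and}\quad\beta_v\circ\phi_u=\phi_{uv^7}\circ\beta_v.
\end{equation}
By a {\it reduced word} of length $s\geq1$, we mean a composition
\[
\theta=\alpha_0\circ\phi_{u_1}\circ\alpha_1\circ\cdots\circ\alpha_{s-1}\circ\phi_{u_s}
\]
with $u_1,\ldots,u_s\in k^*$, $\alpha_0\in\Aff_3(k)$ and $\alpha_1,\ldots,\alpha_{s-1}\in\Aff_3(k)\setminus B$. As in \cite{Yasuda}, Theorem \ref{main} is deduced from an estimate for such words.

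\begin{thm}[{\cite[Theorem 2.2]{Yasuda}}]\label{key}
Every component of a reduced word has degree at least $9$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the tame automorphism $\tau:=(x_1,x_2,x_3+x_1^2)$ lies in $\langle\phi,\Aff_3(k)\rangle$. Write it as a product of affine automorphisms and as few factors $\phi_u$ ($u\in k$) as possible. At least one such factor occurs, since $\tau$ is not affine. By (\ref{comm}), two such factors separated by an element of $B$ could be merged. Hence $\tau\circ\alpha$ is a reduced word for some $\alpha\in\Aff_3(k)$. Its components have degree at most two, contrary to Theorem \ref{key}.
\end{proof}

The other two results of \cite{Yasuda} follow from Theorem \ref{key} just as they do there.

\begin{cor}
{\rm(i)} The affine automorphisms commuting with $\phi$ are the $\beta_v$ with $v^7=1$.

{\rm(ii)} We have the amalgamated product decomposition $\langle\phi,\Aff_3(k)\rangle=\Aff_3(k)*_B\langle\phi,B\rangle$.
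\end{cor}

\begin{proof}
(i) For $\alpha\in\Aff_3(k)\setminus B$, the reduced word $\phi\circ\alpha\circ\phi^{-1}$ is not affine, so it differs from $\alpha$. For $\alpha\in B$, use (\ref{comm}).

(ii) By (\ref{comm}), each element of $\langle\phi,B\rangle\setminus B$ has the form $\beta_v\circ\phi_u$ with $u\neq0$. Consider an alternating product of such elements and of elements of $\Aff_3(k)\setminus B$, with at least one factor of the first kind. It has the form $\theta\circ\alpha$ with $\theta$ a reduced word and $\alpha$ affine, so it is not affine. Thus the two subgroups intersect in $B$, and no nonempty alternating product is the identity.
\end{proof}

\section{Degrees of automorphisms}

For $\theta\in\Aut$ and $p\in\kx$, put $d_\theta(p):=\deg\theta(p)$. Then $d_\theta(pq)=d_\theta(p)+d_\theta(q)$, and $d_\theta(p+q)\leq\max\{d_\theta(p),d_\theta(q)\}$ with equality if $d_\theta(p)\neq d_\theta(q)$. Moreover, $d_\theta(p)>0$ if and only if $p\notin k$, and $d_{\theta\circ\sigma}(p)=d_\theta(\sigma(p))$. Our ping-pong set is
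\[
\Omega:=\{\theta\in\Aut\mid d_\theta(r)\geq d_\theta(fg)\}.
\]
It contains no affine automorphism, since $\deg r=3<7=\deg fg$. If $d_\sigma(r)<d_\sigma(fg)$ and $u\neq0$, then $d_\sigma(r-ufg)\geq d_\sigma(fg)$. By (\ref{phi}), this says that
\begin{equation}\label{ping}
\sigma\notin\Omega,\ u\neq0\quad\Longrightarrow\quad\sigma\circ\phi_u\in\Omega.
\end{equation}

\begin{lemm}\label{deg}
Let $\theta\in\Omega$, and put $d:=d_\theta$, $a:=d(f)>0$ and $e:=d(x_1)-a$. Then
\[
e\geq3,\qquad d(r)<2a+e,\qquad d(x_i)=a+ie\quad(i=1,2,3).
\]
\end{lemm}

\begin{proof}
The Jacobian determinant of $\theta$ lies in $k^*$. By the chain rule and (\ref{dx}), the Jacobian determinant of $\theta(f),\theta(g),\theta(x_1)$ is therefore a nonzero constant multiple of $\theta(rf)$. Since differentiation lowers the degree, we get
\[
d(r)+a\leq (d(f)-1)+(d(g)-1)+(d(x_1)-1)\leq d(r)+d(x_1)-3,
\]
where the second inequality holds because $\theta\in\Omega$. Thus $e\geq3$.

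By (\ref{rel}), we have $2d(r)\leq\max\{d(x_1)+d(g),3a\}$. As $d(g)<d(r)$, it follows that $d(r)<d(x_1)=a+e$ or $d(r)\leq3a/2$. Either way, $d(r)<2a+e$.

In particular $d(r)<d(x_1^2)$, so $x_2f=r-x_1^2$ gives $d(x_2)=a+2e$. Then $x_1x_3=f+x_2^2$ gives $d(x_3)=a+3e$.
\end{proof}

For $\theta\in\Omega$, the lemma shows that $0<d_\theta(x_1)<d_\theta(x_2)<d_\theta(x_3)$. Hence, for every polynomial $y$ of degree one,
\begin{equation}\label{lin}
d_\theta(y)=d_\theta(x_j),\ \text{where $j$ is the largest index such that $x_j$ appears in $y$.}
\end{equation}

The counterpart of (\ref{ping}) is the next proposition, whose proof is given in Section \ref{last}.

\begin{pro}\label{pong}
Let $\alpha\in\Aff_3(k)$. If both $\theta$ and $\theta\circ\alpha$ belong to $\Omega$, then $\alpha\in B$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{key}]
Read a reduced word $\theta$ from left to right. We start at $\alpha_0\notin\Omega$. Each $\phi_{u_j}$ takes us into $\Omega$ by (\ref{ping}), and each $\alpha_j$ with $j\geq1$ takes us out again by Proposition \ref{pong}. Hence every reduced word belongs to $\Omega$. By Lemma \ref{deg}, its components have degree at least $4$, which is already enough for Theorem \ref{main} and the corollary.

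To reach the bound $9$, it suffices by Lemma \ref{deg} to show that $d_\theta(x_1)\geq9$. We use induction on the length $s$. The case $s=1$ holds because $\phi_u(x_1)=x_1-2urf+u^2f^2g$. For $s\geq2$, write $\theta=\sigma\circ\phi_{u_s}$ and $\sigma=\theta'\circ\alpha_{s-1}$. Then $\sigma\notin\Omega$, and $d_\sigma(x_1)\geq d_{\theta'}(x_1)\geq9$ by (\ref{lin}) and induction.

If $d_\theta(f)\geq6$, then $d_\theta(x_1)\geq9$ by Lemma \ref{deg}. So let $d_\theta(f)<6$. Since $g\in(x_1,x_2,x_3)^3$, the nonzero polynomial $\theta(g)$ vanishes to order at least three at a point of $k^3$, and so $d_\theta(g)\geq3$. With $m:=d_\theta(fg)$, this gives $d_\theta(f^3)<2m$. Now $d_\sigma$ and $d_\theta$ agree on $f$ and on $g$, while $d_\sigma(r)<m\leq d_\theta(r)$. Thus (\ref{rel}) yields $d_\sigma(x_1g)<2m\leq d_\theta(x_1g)$, and therefore $d_\theta(x_1)>d_\sigma(x_1)\geq9$.
\end{proof}

\begin{rem}
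The proofs of Theorems \ref{main} and \ref{key} remain valid if the parameters $u$ range over $k[f,g]$ instead of $k$. Indeed, (\ref{phi}) and (\ref{ping}) still hold, (\ref{comm}) holds with $\beta_v(u)v^7$ in place of $uv^7$, and $\deg\phi_u(x_1)=9+2\deg u$ for $u\neq0$. Hence $\exp u\Delta$ is not co-tame for any $u\in k[f,g]$.
\end{rem}

\section{Proof of Proposition \ref{pong}}\label{last}

Let $d$, $a$ and $e$ be attached to $\theta$ as in Lemma \ref{deg}, and put $y_i:=\alpha(x_i)$. The same lemma, applied to $\theta\circ\alpha$, gives $d(y_1)<d(y_2)<d(y_3)$. By (\ref{lin}), this forces $d(y_i)=d(x_i)$ for each $i$, and
\[
y_1=a_1x_1+a_0,\qquad y_2=b_2x_2+b_1x_1+b_0,\qquad y_3=c_3x_3+c_2x_2+c_1x_1+c_0
\]
with coefficients in $k$ and $a_1b_2c_3\neq0$. The degrees of the components determine the numbers $a$ and $e$, so these numbers are the same for $\theta\circ\alpha$ as for $\theta$. Hence both $d(r)$ and $d(\alpha(r))$ are less than $2a+e$.

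Put $\lambda:=a_1^2/b_2$ and $h:=\alpha(f)-\lambda f$. From $\alpha(r)=y_2(h+\lambda f)+y_1^2$, we obtain
\[
\alpha(r)-a_1^2r=y_2h+\lambda b_1x_1f+(\lambda b_0f+2a_0a_1x_1+a_0^2).
\]
The value of $d$ on the expression in parentheses is at most $a+e$. Therefore
\begin{equation}\label{small}
d(y_2h+\lambda b_1x_1f)<2a+e=d(x_1f).
\end{equation}
It follows that $d(y_2h)\leq2a+e$, that is, $d(h)\leq a-e$.

We claim that $h$ is a constant. Otherwise $d(h)>0$, and so $e<a$. Since $\alpha(f)=y_1y_3-y_2^2$ and $x_1x_3=f+x_2^2$, the polynomial $h$ is a $k$-linear combination of the polynomials $p$ in the following table.
\[
\begin{array}{c|cccccccc}
p&1&f&x_1&x_2&x_3&x_1^2&x_1x_2&x_2^2\\ \hline
d(p)&0&a&a+e&a+2e&a+3e&2a+2e&2a+3e&2a+4e
\end{array}
\]
The second row is strictly increasing, because $0<e<a$. Hence $d(h)$ is one of its entries. This is impossible since $0<d(h)<a$, and the claim follows.

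We thus have
\begin{equation}\label{quad}
y_1y_3-y_2^2=\lambda(x_1x_3-x_2^2)+h\quad\text{with }h\in k.
\end{equation}
Differentiating with respect to $x_3$ gives $c_3y_1=\lambda x_1$, so $a_0=0$. Setting $x_1=0$ in (\ref{quad}) then gives $(b_2x_2+b_0)^2=\lambda x_2^2-h$, so $\lambda=b_2^2$ and $b_0=h=0$. Since $h=0$, (\ref{small}) forces $b_1=0$. Now (\ref{quad}) reduces to $a_1y_3=b_2^2x_3$. Finally, $\lambda=b_2^2$ means that $a_1^2=b_2^3$, so $v:=a_1/b_2$ satisfies $v^2=b_2$ and $v^3=a_1$. We conclude that
\[
\alpha=(a_1x_1,\ b_2x_2,\ a_1^{-1}b_2^2x_3)=(v^3x_1,v^2x_2,vx_3)\in B,
\]
as required. \qed

\end{document}
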